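\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CLT}{\operatorname{CLT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The CLT for time-dependent empirical processes\\ without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuelbs, Kurtz and Zinn proved that if a process $\{X_t:t\in E\}$ satisfies their $L$ condition, then the empirical process of the sets $\{X_t\le y\}$ obeys the CLT uniformly in $t\in E$ and $y\in\R$. We give a short proof of this theorem in full generality. It uses one approximation at scale $n^{-1/4}$ and one Gaussian comparison. It needs no chaining, no majorizing measures and no bracketing CLT.
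\end{abstract}

\section{Introduction}\label{sec1}

Let $P_n$ be the empirical measure of $n$ independent observations with law $P$. For real observations, Donsker's theorem says that $\sqrt n(P_n-P)$, indexed by half-lines, has a Gaussian limit whatever $P$ may be. Suppose now that each observation is a whole path $\{X_t:t\in E\}$, and that all the marginal distribution functions are to be estimated at once. The half-lines are then replaced by the sets
\[
\{X_t\le y\},\qquad t\in E,\ y\in\R,
\]
and the central limit theorem (CLT) can fail, even for Brownian motion on $[0,1]$ started at zero. The main result of \citet{KKZ}, their Theorem~3, is that it holds when the local oscillations of $X$ are controlled by the $L_2$ distance of a continuous Gaussian process.

Their proof rests on two substantial results. The first is Talagrand's characterization of continuous Gaussian processes by admissible partitions. From it they build partitions of $E\times\R$ and deduce that the class is pre-Gaussian. The second is the CLT under local conditions of \citet{AGOZ}, which itself depends on majorizing measures and on chaining with brackets.

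Here we prove the theorem without either one. The $L$ condition shows that the sets indexed by a ball of radius $\eps$, in a suitable Gaussian distance, all agree outside an event of probability $\eps^2$. Take $\eps$ to be a small multiple of $n^{-1/4}$. Then $\sqrt n\,\eps^2$ is small, so the empirical process hardly moves within a ball. By Sudakov's minoration only $e^{o(\sqrt n)}$ balls are needed. That is few enough for a union bound to control the empirical distances between their centers, and the Sudakov--Fernique inequality does the rest.

Section~\ref{sec2} fixes notation and describes the earlier work from which we borrow. Sections~\ref{sec3} and~\ref{sec4} contain the $L$ condition, the one consequence of it that we need, and the theorem. Section~\ref{sec5} lists the classical Gaussian facts used, and Section~\ref{sec6} gives the proof.

\section{Previous results and some definitions}\label{sec2}

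Let $(S,\mathcal S,P)$ be a probability space and let $\xi_1,\xi_2,\ldots$ be the coordinates on its countable product. Write
\[
P_n=\frac1n\sum_{j=1}^n\delta_{\xi_j},\qquad \nu_n=\sqrt n\,(P_n-P).
\]
A star denotes outer probability or outer expectation.

\begin{defin}
A class $\mathcal C=\{C_a:a\in T\}\subseteq\mathcal S$ belongs to $\CLT(P)$ if there is a centered Radon Gaussian measure $\mu$ on $\ell_\infty(T)$ such that
$\Ex^*\Phi\bigl((\nu_n(C_a))_{a\in T}\bigr)\to\int\Phi\,d\mu$
for every bounded continuous $\Phi:\ell_\infty(T)\to\R$.
\end{defin}

Repetitions among the $C_a$ do not affect this property, so one may equally work in $\ell_\infty(\mathcal C)$. The finite-dimensional distributions of $\nu_n$ always have Gaussian limits. Hence the usual tightness criterion, together with Markov's inequality, gives the following.

\begin{theorem}[{\citealp[Theorems 1.5.4 and 1.5.6]{VW}}]\label{tight}
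Suppose that for each $\eta>0$ there is a map $p:T\to T$ with finite range such that
\[
\limsup_{n\to\infty}\Ex^*\sup_{a\in T}|\nu_n(C_a)-\nu_n(C_{p(a)})|\le\eta .
\]
Then $\mathcal C\in\CLT(P)$.
\end{theorem}

We also use symmetrization. If $\mathcal H$ is a finite class of bounded measurable functions and $g_1,g_2,\ldots$ are i.i.d.\ standard normal variables independent of the sample, then
\begin{equation}\label{symm}
\Ex\max_{h\in\mathcal H}|\nu_n(h)|\le\sqrt{2\pi}\;\Ex\max_{h\in\mathcal H}\Bigl|\frac1{\sqrt n}\sum_{j=1}^n g_jh(\xi_j)\Bigr|.
\end{equation}
This is Lemma 2.3.1 of \citet{VW}, followed by Jensen's inequality and $\Ex|g_j|=\sqrt{2/\pi}$.

Two ideas in our proof come from earlier work. The first is to stop at the single scale $n^{-1/4}$ and to treat all larger scales by Gaussian comparison. This is the method of \citet[Theorem 3.2]{GZ}, who also apply it to pre-Gaussian classes of sets; see too \citet[Chapter 14]{LT}. We do not quote their results, since the case we need has a short direct proof.

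The second is the Gaussian process $H_t+W_{F_t(y)}$ of Section~\ref{sec62}. \citet[Theorem 3.12]{Yang} used it to shorten the proof that the class is pre-Gaussian. Yang's route to the CLT is the only other one we know. It still passes through the theorem of \citet{AGOZ}, and it gives the full conclusion when all the marginal distribution functions are strictly increasing (Corollary 3.6 there). What we add is that the same Gaussian distance supplies everything the single-scale method requires, so that the CLT follows directly.

\section{The main condition}\label{sec3}

Let $E$ be any nonempty set and let $X_t$, $t\in E$, be real random variables on $(S,\mathcal S,P)$. In \citet{KKZ}, $S$ is a set $D(E)$ of functions on $E$ and $X_t(z)=z(t)$. Put
\[
F_t(y)=P(X_t\le y),\qquad C_{t,y}=\{X_t\le y\}.
\]
Let $\Pr$ be the product of $P$ and Lebesgue measure on $S\times[0,1]$, and let $V$ be the second coordinate. The distributional transform of $F_t$ is
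\[
\tilde F_t(x)=F_t(x-)+V\bigl(F_t(x)-F_t(x-)\bigr).
\]
The variable $\tilde F_t(X_t)$ is uniform on $[0,1]$ \citep{Rus}. Since $F_t(z-)\le\tilde F_t(z)\le F_t(z)$, we have
\begin{equation}\label{order}
z\le x\ \Longrightarrow\ \tilde F_t(z)\le F_t(x),\qquad
z>x\ \Longrightarrow\ \tilde F_t(z)\ge F_t(x).
\end{equation}

Given a pseudometric $\rho$ on $E$, the \emph{$L$ condition} asks for a constant $L<\infty$ such that
\begin{equation}\label{L}
{\Pr}^*\Bigl(\sup_{s:\,\rho(s,t)\le r}|\tilde F_t(X_s)-\tilde F_t(X_t)|>r^2\Bigr)\le Lr^2
\qquad\text{for all }t\in E,\ r>0.
\end{equation}
It enters the proof only through the next lemma, which condenses the arguments of Lemmas 1, 3 and 4 of \citet{KKZ}.

\begin{lem}\label{local}
Assume \eqref{L}. Fix $t\in E$, $y\in\R$ and $r>0$, and let $J$ be the set of $(s,x)$ with $\rho(s,t)\le r$ and $|F_s(x)-F_t(y)|\le r^2$. Then
\[
P^*\Bigl(\bigcup_{(s,x)\in J}C_{s,x}\sd C_{t,y}\Bigr)\le(3L+6)r^2 .
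\]
\end{lem}

\begin{proof}
Let $U=\tilde F_t(X_t)$, and let $M$ be a measurable set containing the event in \eqref{L}, with $\Pr(M)\le Lr^2$. Take $(s,x)\in J$. Outside $M$ we have $|\tilde F_t(X_s)-U|\le r^2$, so by \eqref{order},
\begin{equation}\label{sandwich}
I_{U<F_t(x)-r^2}\le I_{X_s\le x}\le I_{U\le F_t(x)+r^2}\qquad\text{outside }M.
\end{equation}
As $U$ is uniform, taking expectations gives $|F_s(x)-F_t(x)|\le(L+1)r^2$. Hence $|F_t(x)-F_t(y)|\le(L+2)r^2$. Now put
\[
M'=M\cup\{|U-F_t(y)|\le(L+3)r^2\},\qquad\text{so that}\quad\Pr(M')\le(3L+6)r^2 .
\]
Outside $M'$, both sides of \eqref{sandwich} equal $I_{U\le F_t(y)}$. This holds for every $(s,x)\in J$, including $(t,y)$. So the union in the lemma is contained in each section $\{z\in S:(z,v)\in M'\}$, $v\in[0,1]$, and Fubini's theorem completes the proof.
\end{proof}

\section{The main result}\label{sec4}

Call a centered Gaussian process \emph{regular} if almost all of its paths are bounded and uniformly continuous for its own $L_2$ distance.

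\begin{theorem}[{\citealp[Theorem 3]{KKZ}}]\label{main}
If the $L$ condition \eqref{L} holds with $\rho$ the $L_2$ distance of a regular Gaussian process $\{H_t:t\in E\}$, then
\[
\{C_{t,y}:t\in E,\ y\in\R\}\in\CLT(P).
\]
\end{theorem}

\begin{rem}
As in the original, the $F_t$ may have jumps and flat stretches, and no measurability is assumed beyond that of each $X_t$. We do not need to check beforehand that the class is pre-Gaussian; this follows from the CLT.
\end{rem}

\section{Preliminaries for Gaussian comparison}\label{sec5}

The Sudakov--Fernique inequality \citep[Theorem 2.2.3]{AT} states that for centered Gaussian vectors $Y,Y'$ with the same finite index set,
\begin{equation}\label{SF}
\Ex(Y_a-Y_b)^2\le\Ex(Y'_a-Y'_b)^2\ \text{ for all }a,b
\quad\Longrightarrow\quad
\Ex\max_aY_a\le\Ex\max_aY'_a .
\end{equation}
Recall also that the maximum of $k$ standard normal variables has mean at most $\sqrt{2\log k}$.

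Let $\{Z_a:a\in T\}$ be a regular Gaussian process with $L_2$ distance $d$. Let $N(\delta)$ be the least size of a partition of $T$ into sets of diameter less than $\delta$, and put
\[
\omega(\delta)=\Ex\sup_{d(a,b)<\delta}|Z_a-Z_b|.
\]
Then $N(\delta)$ is finite for every $\delta>0$, and
\begin{equation}\label{small}
\lim_{\delta\to0}\delta^2\log N(\delta)=0,\qquad\lim_{\delta\to0}\omega(\delta)=0 .
\end{equation}
The statements about $N$ are standard consequences of Sudakov's minoration \citep[Theorem 3.18 and Corollary 3.19]{LT}. In particular $(T,d)$ is separable, so the supremum defining $\omega$ can be taken over a countable set. The second limit then follows by dominated convergence, since $\sup_a|Z_a|$ is integrable \citep{Fer}.

\section{Proof of Theorem \ref{main}}\label{sec6}

\subsection{A CLT for classes of sets}\label{sec61}

\begin{prop}\label{sets}
Let $\{C_a:a\in T\}\subseteq\mathcal S$, and let $d$ be the $L_2$ distance of a regular Gaussian process $\{Z_a:a\in T\}$. If
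\begin{equation}\label{ball}
P^*\Bigl(\bigcup_{b:\,d(a,b)\le\eps}C_a\sd C_b\Bigr)\le\eps^2\qquad\text{for all }a\in T,\ \eps>0,
\end{equation}
then $\{C_a:a\in T\}\in\CLT(P)$.
\end{prop}

\begin{proof}
Fix $\delta>0$. Partition $T$ into $N(\delta)$ cells of diameter less than $\delta$, mark one point in each, and let $p(a)$ be the marked point in the cell of $a$.

Given $n$, put $\eps=\delta n^{-1/4}$. Intersect the cells with a partition of $T$ into $N(\eps)$ sets of diameter less than $\eps$. Mark one point in each nonempty intersection, keeping the points already marked. Let $T_n$ be the resulting set of marked points, $m$ its cardinality, and $q(a)$ the marked point in the intersection containing $a$. Then $p(T)\subseteq T_n$, $p(q(a))=p(a)$ and $d(a,q(a))<\eps$. Since $m\le N(\delta)N(\eps)$, \eqref{small} gives
\begin{equation}\label{m}
\log m=o(\sqrt n)\qquad\text{as }n\to\infty .
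\end{equation}

\emph{Step 1: a union bound.} For $a\in T_n$, let $B_a$ be a measurable set containing the union in \eqref{ball}, with $P(B_a)\le\eps^2$. Note that \eqref{ball} also gives $P(C_a\sd C_b)\le d(a,b)^2$ for all $a,b$. Let $\mathcal A$ consist of the sets $B_a$ and $C_a\sd C_b$ with $a,b\in T_n$. It has at most $2m^2$ members, one of which is empty. Put
\[
R=\max_{A\in\mathcal A}\bigl(P_n(A)-2P(A)\bigr)\ge0 .
\]
For every measurable $A$,
\[
\Ex e^{nP_n(A)}=\bigl(1+(e-1)P(A)\bigr)^n\le e^{2nP(A)}.
\]
Thus $\Ex e^{nR}\le2m^2$, and by Jensen's inequality
\begin{equation}\label{R}
\Ex R\le\frac{\log(2m^2)}{n}.
\end{equation}

\emph{Step 2: from $a$ to $q(a)$.} For every $a\in T$ we have $C_a\sd C_{q(a)}\subseteq B_{q(a)}$, and so
\begin{equation}\label{fine}
|\nu_n(C_a)-\nu_n(C_{q(a)})|\le\sqrt n\,(P_n+P)(B_{q(a)})\le\sqrt n\,(3\eps^2+R)=3\delta^2+\sqrt n\,R .
\end{equation}

\emph{Step 3: from $q(a)$ to $p(a)$.} For $a\in T_n$ put
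\[
h_a=I_{C_a}-I_{C_{p(a)}},\qquad Y_a=\frac1{\sqrt n}\sum_{j=1}^ng_jh_a(\xi_j).
\]
Hold the sample fixed, and write $\Ex_g$ for expectation over the Gaussian variables. Then $\Ex_g(Y_a-Y_b)^2=P_n\bigl((h_a-h_b)^2\bigr)$, and the definition of $R$ gives
\[
\Ex_g(Y_a-Y_b)^2\le
\begin{cases}
P_n(C_a\sd C_b)\le2d(a,b)^2+R,& p(a)=p(b),\\[2pt]
2P_n(h_a^2)+2P_n(h_b^2)\le8\delta^2+4R,& p(a)\ne p(b).
\end{cases}
\]
Take $Z$ independent of the sample, and let $\gamma_a,\gamma'_a$, $a\in T_n$, be i.i.d.\ standard normal variables independent of both. Define
\[
Y'_a=2\bigl(Z_a-Z_{p(a)}+\delta\gamma_{p(a)}+\sqrt R\,\gamma'_a\bigr),\qquad a\in T_n .
\]
For $a\ne b$, the quantity $\Ex_g(Y'_a-Y'_b)^2$ equals $4d(a,b)^2+8R$ if $p(a)=p(b)$, and is at least $8\delta^2+8R$ otherwise. Therefore \eqref{SF} applies, and
\[
\Ex_g\max_{a\in T_n}Y_a\le2\bigl(\omega(\delta)+\delta\sqrt{2\log N(\delta)}+\sqrt{2R\log m}\,\bigr).
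\]
The vector $Y$ is symmetric and vanishes on $p(T)$, so $\Ex_g\max|Y_a|\le2\,\Ex_g\max Y_a$. By \eqref{R} and Jensen's inequality, $\Ex\sqrt{2R\log m}\le\log(2m^2)/\sqrt n$. Integrating over the sample, and using \eqref{symm} and $4\sqrt{2\pi}<11$, we obtain
\begin{equation}\label{coarse}
\Ex\max_{a\in T_n}|\nu_n(h_a)|\le11\Bigl(\omega(\delta)+\delta\sqrt{2\log N(\delta)}+\frac{\log(2m^2)}{\sqrt n}\Bigr).
\end{equation}

To finish, note that $\nu_n(C_{q(a)})-\nu_n(C_{p(a)})=\nu_n(h_{q(a)})$. Hence \eqref{R}, \eqref{fine} and \eqref{coarse} give
\[
\Ex^*\sup_{a\in T}|\nu_n(C_a)-\nu_n(C_{p(a)})|
\le3\delta^2+11\,\omega(\delta)+11\,\delta\sqrt{2\log N(\delta)}+\frac{12\log(2m^2)}{\sqrt n}.
\]
The last term tends to zero as $n\to\infty$, by \eqref{m}. The other three do not depend on $n$ and tend to zero with $\delta$, by \eqref{small}. Since $p$ has finite range and does not depend on $n$, Theorem~\ref{tight} applies.
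\end{proof}

\subsection{The Gaussian distance and the proof of Theorem \ref{main}}\label{sec62}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=3L+6$, and let $W$ be a sample continuous Brownian motion on $[0,1]$, independent of $H$. On $T=E\times\R$ define
\[
Z_{t,y}=\sqrt K\,\bigl(H_t+W_{F_t(y)}\bigr).
\]
Its $L_2$ distance is given by
\[
d\bigl((s,x),(t,y)\bigr)^2=K\bigl(\rho(s,t)^2+|F_s(x)-F_t(y)|\bigr).
\]
The paths of $H$ and $W$ are bounded and uniformly continuous on $(E,\rho)$ and $[0,1]$, respectively, so $Z$ is regular. The $d$-ball of radius $\eps$ about $(t,y)$ lies in the set $J$ of Lemma~\ref{local} with $r=\eps/\sqrt K$. That lemma therefore gives \eqref{ball}, and Proposition~\ref{sets} gives the theorem.
\end{proof}

\begin{rem}
The statement of Proposition~\ref{sets} is not new: it is essentially the indicator case of Theorem 4.4 of \citet{AGOZ}. We have proved it, and not cited it, because it carries the whole difficulty of Theorem~\ref{main}. Indeed, given sets satisfying \eqref{ball}, take $E=T$, $H=Z$ and $X_a=1-I_{C_a}$. Then $\tilde F_a(X_b)=\tilde F_a(X_a)$ outside $C_a\sd C_b$, so \eqref{L} holds with $L=1$, while $C_a=\{X_a\le0\}$. Thus Theorem~\ref{main} in turn implies the proposition.
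\end{rem}

\end{document}
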